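\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Nklt}{\operatorname{Nklt}}

\begin{document}

\title[A short proof of the Jiang--Zou bound]
{A short proof of the Jiang--Zou bound for anti-canonical volumes of singular Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

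\begin{abstract}
Jiang and Zou bounded the anti-canonical volume of a $3$-fold of $\epsilon$-Fano type by $3200/\epsilon^4$ when $0<\epsilon<1/3$. We give a short proof, with the constant $2176$, that needs neither the classification of surface singularities nor the structure theory of conic bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb{C}$.

Fano varieties, that is, normal projective varieties with ample anti-canonical divisor, are among the building blocks supplied by the minimal model program. By Birkar's solution of the Borisov--Alexeev--Borisov conjecture \cite{Bir19,Bir21}, those of a given dimension with $\epsilon$-klt singularities are bounded. It is then natural to ask how fast their anti-canonical volumes can grow as $\epsilon$ tends to $0$.

In dimension $3$, Lai \cite{Lai16} treated the $\bQ$-factorial case of Picard rank $1$, Jiang \cite{Jiang21} obtained a non-explicit bound in general, and Birkar \cite{Bir22} obtained an explicit one, exponential in a power of $1/\epsilon$. Jiang and Zou \cite[Theorem~1.1]{JZ} found the correct order of growth by proving the bound $3200/\epsilon^4$.

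Our purpose is to give a simpler proof of their theorem. As in \cite{JZ}, we call a normal projective variety $X$ \emph{of $\epsilon$-Fano type} when it carries an $\bR$-divisor $B\geq 0$ with $(X,B)$ $\epsilon$-klt and $-(K_X+B)$ ample.

\begin{thm}\label{mainthm}
For every real number $0<\epsilon<\frac13$, every $3$-fold $X$ of $\epsilon$-Fano type satisfies
\[
\Vol(X,-K_X)\leq \frac{2176}{\epsilon^4}<\frac{3200}{\epsilon^4}.
\]
\end{thm}

\begin{example}
As pointed out in \cite{JZ}, the exponent $4$ cannot be lowered. The toric $\frac1q$-lc log Fano $3$-folds of Ambro \cite[Example~6.3]{Ambro} have anti-canonical volumes growing at least like $q^4$.
\end{example}

\begin{remark}
We keep the general plan of \cite{Jiang21,JZ}. One passes to a terminal Mori fiber space $W\to T$, quotes the bound $64$ when $T$ is a point, and otherwise bounds the volume by a log canonical threshold on a fiber. The simplification lies in the two steps that contain the work of \cite{JZ}.
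\begin{enumerate}
\item \emph{The threshold on surfaces.} Given an $\epsilon$-klt boundary $B$ and an anti-canonical divisor $D$, one needs $(1-t)B+tD$ to be klt for some $t$ of order $\epsilon^3$. In \cite{JZ} this is shown by extracting a divisor, running a minimal model program on the resulting singular surface, and estimating determinants of dual graphs through the classification of lc surface singularities. Here we first move from $B$ towards $D$ by an amount of order $\epsilon$, so that the non-klt locus stays inside fibers of a pencil. Nadel vanishing then bounds each log discrepancy below by $-2m$, where $m$ is the order of vanishing of the fiber. For $B$ itself, counting multiplicities gives the lower bound $\epsilon^2m/8$. A convex combination of these two inequalities is the required estimate.

\item \emph{Conic bundles.} When $\dim T=2$, the proof in \cite{JZ} uses the theorem of Mori and Prokhorov \cite{MP} that $T$ is Du Val, the classification of Du Val del Pezzo surfaces of Picard rank $1$, and a second volume estimate from \cite{Jiang21}. We use none of these. We allow negative coefficients and fiber a resolution of $W$ over $\bP^1$. One application of vanishing keeps the negative part under control (Proposition~\ref{prop:pencil}), and a single estimate then covers both $\dim T=1$ and $\dim T=2$.
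\end{enumerate}
Beyond textbook facts, the proof relies on the minimal model program for $3$-folds, on Kawamata--Viehweg--Nadel vanishing, and on the two results recalled in Theorem~\ref{thm:quoted}. These two results do not involve $\epsilon$ and are used in \cite{JZ} as well.
\end{remark}

\begin{remark}
Bie, Du and Yu \cite{BDY} recently obtained a bound $C_n\epsilon^{-(2^n-n-1)}$ in every dimension $n$, with an unspecified constant $C_n$. Their proof uses the boundedness of Fano varieties, Birkar's theorem on singularities of Fano fibrations, and the canonical bundle formula. It too estimates thresholds first on a fiber and then over the base. In our argument, Lemma~\ref{lem:conn} does the job of the canonical bundle formula.

The local estimate of order $\epsilon^2$ (Lemma~\ref{lem:local}) is not new. For effective boundaries, Chen \cite{Chen} found its optimal form by means of Newton polygons, extending work of Han, Jiang and Luo \cite{HJL}. Our proof is a shortened form of the induction on blow-ups in \cite[Proposition~3.1]{BDY}, which is credited there to Jiao \cite{Jiao}.
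\end{remark}

\section{Preliminaries}

Unexplained terminology is that of \cite{KM}. A \emph{ruling} of a smooth projective surface is a morphism onto $\bP^1$ with general fiber $\bP^1$. Every smooth projective rational surface other than $\bP^2$ has one. A curve is \emph{vertical} if it lies in a fiber and \emph{horizontal} otherwise.

\subsection{Singularities of sub-pairs}

A \emph{sub-pair} $(X,B)$ is a normal variety $X$ with an $\bR$-divisor $B$, whose coefficients may be negative, for which $K_X+B$ is $\bR$-Cartier. If $\sigma\colon X'\to X$ is a proper birational morphism with $X'$ normal, the \emph{crepant pullback} $B'$ of $B$ is given by $K_{X'}+B'=\sigma^*(K_X+B)$. A prime divisor $E\subset X'$ has \emph{log discrepancy} $a(E,X,B)=1-\mult_EB'$. This is an affine function of $B$.

For $0\leq\epsilon<1$, the sub-pair is \emph{$\epsilon$-klt} if $a(E,X,B)>\epsilon$ for all $E$, exceptional or not, and \emph{klt} means $0$-klt. The centers of the divisors $E$ with $a(E,X,B)\leq0$ make up a closed set $\Nklt(X,B)$.

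These notions can be read off from one log resolution. Hence being $\epsilon$-klt is preserved by small changes of $\epsilon$ and of the coefficients of $B$, by restriction to a general fiber of a morphism, and by adding a general effective $\bQ$-divisor in a given semi-ample class. We also recall that if $K_X+B\sim_\bQ0$, then pushing $B$ forward by a birational contraction of projective varieties changes no log discrepancy.

\subsection{Varieties of Fano type}

In the definition of $\epsilon$-Fano type, $B$ may be taken to be a $\bQ$-divisor. Indeed, the divisors $B'$ supported on $\operatorname{Supp}B$ with $K_X+B'$ $\bR$-Cartier form a rational affine space, and the remaining conditions are open in it. From now on all divisors have rational coefficients.

\begin{thm}\label{thm:quoted}
Let $W$ be a normal projective variety.
\begin{enumerate}
\item \textup{(\cite[Theorem~1]{Zhang})} If $(W,B)$ is klt and $-(K_W+B)$ is ample for some $B\geq0$, then $W$ is rationally connected.
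\item \textup{(\cite{Prok07})} If $W$ is a $\bQ$-factorial terminal Fano $3$-fold of Picard rank $1$, then $(-K_W)^3\leq64$.
\end{enumerate}
\end{thm}

In (2), the Gorenstein case reduces to the classical smooth case by \cite{Nam}.

\subsection{Connectedness of non-klt loci}

The next lemma comes from the usual proof of the Koll\'ar--Shokurov connectedness theorem. Its second assertion is what one gains by remembering the scheme structure of the non-klt locus.

\begin{lem}\label{lem:conn}
Let $Y$ be a smooth projective variety, let $N\geq0$ be an integral divisor, and put $h=h^0(Y,\OO_Y(N))$. Let $\Delta\geq-N$ be a $\bQ$-divisor with $-(K_Y+\Delta)$ nef and big. Let $y$ be a non-constant rational function that is regular at every point of $\Nklt(Y,\Delta)$. Then
\begin{enumerate}
\item $y$ takes at most $h$ values on $\Nklt(Y,\Delta)$;
\item $a(E,Y,\Delta)>-h\ord_E(y)$ for every prime divisor $E$ over $Y$ with $\ord_E(y)>0$.
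\end{enumerate}
\end{lem}

\begin{proof}
Twist the multiplier ideal of the effective divisor $\Delta+N$ by $N$:
\[
\cJ=\cJ(Y,\Delta+N)\otimes\OO_Y(N)\subset\OO_Y(N).
\]
A rational function $\varphi$ is a section of $\cJ$ on an open set $U$ exactly when
\begin{equation}\label{eq:J}
\ord_E(\varphi)+a(E,Y,\Delta)>0\quad\text{for all $E$ whose center meets $U$.}
\end{equation}
In particular, the ideal $\cJ\cap\OO_Y$ defines a subscheme $Z$ with support $\Nklt(Y,\Delta)$, and $\OO_Z\subset\OO_Y(N)/\cJ$. As $N-K_Y-(\Delta+N)$ is nef and big, Nadel vanishing \cite[Theorem~9.4.8]{Laz} gives $H^1(Y,\cJ)=0$. Therefore
\[
h^0(\OO_Z)\leq h^0(\OO_Y(N)/\cJ)\leq h.
\]
So $1,y,\dots,y^h$ are linearly dependent on $Z$. In other words, there is a non-zero polynomial $\Phi$ of degree at most $h$ such that $\Phi(y)$ is a section of $\cJ\cap\OO_Y$ near $Z$. The values of $y$ on $Z$ are roots of $\Phi$, which proves (1).

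In (2) we may assume that $a(E,Y,\Delta)\leq0$, so that the center of $E$ lies in $Z$. Then \eqref{eq:J} gives $a(E,Y,\Delta)>-\ord_E\Phi(y)\geq-h\ord_E(y)$.
\end{proof}

\subsection{Volumes}

For a $\bQ$-divisor $L$ on a normal projective variety $Y$ of dimension $n$, we put $\Vol(Y,L)=\limsup_m n!\,h^0(Y,\OO_Y(mL))/m^n$, where $m$ runs over the positive integers for which $mL$ is integral; see \cite[2.2.C]{Laz}.

The following lemma is the argument of \cite[Theorem~6.1]{Jiang21}, extended to sub-pairs. We will apply it both to surfaces and to $3$-folds.

\begin{lem}\label{lem:vol}
Let $Y$ be a smooth projective variety of dimension $n\geq2$, let $g\colon Y\to\bP^1$ be a surjective morphism with connected fibers, and let $F$ be a smooth fiber. Let $R\geq0$ and $B\geq-R$ be $\bQ$-divisors with $-(K_Y+B)$ nef and big. Put $L=R-K_Y$ and $h=h^0(Y,\OO_Y(\lceil R\rceil))$.

Let $0<t<1$ be a rational number. Assume that for every $D\geq-R$ with $D\sim_\bQ-K_Y$, the set $\Nklt(Y,(1-t)B+tD)$ does not dominate $\bP^1$. Then
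\[
\Vol(Y,L)\leq\frac{n(h+1)}{t}\Vol(F,L|_F).
\]
\end{lem}

\begin{proof}
Put $s=(h+1)/t$ and suppose that $\Vol(Y,L)>ns\Vol(F,L|_F)$. Since $\OO_F(F)$ is trivial, subtracting $F$ one copy at a time gives
\[
h^0(Y,mL-msF)\geq h^0(Y,mL)-ms\,h^0(F,mL|_F)>0
\]
for a suitable large and divisible $m$. Thus $L\sim_\bQ G+sF$ with $G\geq0$. Take distinct general fibers $F_0,\dots,F_h$ and set
\[
D=G+\tfrac1t(F_0+\dots+F_h)-R,\qquad \Delta=(1-t)B+tD.
\]
Then $D\geq-R$ and $D\sim_\bQ-K_Y$. Hence $\Delta\geq-\lceil R\rceil$, and $-(K_Y+\Delta)\sim_\bQ-(1-t)(K_Y+B)$ is nef and big. By assumption, $\bP^1$ has a coordinate whose pole lies outside $g(\Nklt(Y,\Delta))$. Its pullback is regular along $\Nklt(Y,\Delta)$. It takes at least $h+1$ values there, because each $F_i$ has coefficient $1$ in $\Delta$. This contradicts Lemma~\ref{lem:conn}(1).
\end{proof}

\section{A cubic bound for log canonical thresholds on surfaces}

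This section proves the following estimate, which will be applied to the fibers of a $3$-fold over $\bP^1$.

\begin{thm}\label{thm:lct}
Let $0<\epsilon<\frac13$ be rational. Let $S$ be a smooth projective surface and $R\geq0$ a $\bQ$-divisor on $S$ satisfying one of the following:
\begin{enumerate}
\item[(a)] $S=\bP^2$ and $R=0$;
\item[(b)] $S$ has a ruling for which $R$ is vertical, and $h^0(S,\OO_S(\lceil R\rceil))\leq2$.
\end{enumerate}
Define
\[
(t,v)=\Big(\frac{\epsilon^3}{51},\,9\Big)\ \text{ in case \textup{(a)}},\qquad
(t,v)=\Big(\frac{3\epsilon^3}{68},\,\frac{16}{\epsilon}\Big)\ \text{ in case \textup{(b)}}.
\]
Let $B\geq-R$ be such that $(S,B)$ is $\epsilon$-klt and $-(K_S+B)$ is semi-ample and big. Then
\begin{enumerate}
\item $\Vol(S,R-K_S)\leq v$;
\item $(S,(1-t)B+tD)$ is klt for every $D\geq-R$ with $D\sim_\bQ-K_S$.
\end{enumerate}
\end{thm}

\begin{remark}
For $R=0$, assertion (2) is the generalized Ambro conjecture in dimension $2$, which is proved in \cite[Corollary~3.2]{JZ} with the constant $3\epsilon^3/400$. We allow $R\neq0$ in order to handle conic bundles.
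\end{remark}

\subsection{A local estimate}

\begin{lem}[{cf.\ \cite{Chen}, \cite[Proposition~3.1]{BDY}}]\label{lem:local}
Let $0<\epsilon<1$, and let $P$ be a point of a smooth irreducible curve $C$ on a smooth surface $S$. Let $\Theta=bC+H$, where $b\in\bQ$ has any sign, $H\geq0$ does not contain $C$, and $(H\cdot C)_P\leq2$. If $(S,\Theta)$ is $\epsilon$-klt, then
\[
a(E,S,\Theta)\geq\frac{\epsilon^2}{8}\ord_E(C)+\frac{\epsilon}{2}
\]
for $E=C$ and for every prime divisor $E$ over $S$ with center $P$.
\end{lem}

\begin{proof}
Write $a_E=a(E,S,\Theta)$ and $m_E=\ord_E(C)$. If $m_E\leq4/\epsilon$, the right-hand side is at most $\epsilon$ and there is nothing to prove. This covers $E=C$.

A divisor $E$ with center $P$ appears after finitely many blow-ups of its successive centers \cite[Lemma~2.45]{KM}, and we use induction on their number. We may assume that $m_E>4/\epsilon$. Let $Q\in S'$ be the last point blown up, and let $\sigma\colon S'\to S$ be the composition of the earlier blow-ups. The divisor $\sigma^*C$ has simple normal crossing support and contains every $\sigma$-exceptional curve. Its components satisfy the inequality by induction.

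Let $H'$ be the strict transform of $H$ on $S'$ and put $u=\mult_QH'$. Since $m_E=\mult_Q\sigma^*C$, the projection formula gives
\[
u\,m_E\leq(H'\cdot\sigma^*C)_Q\leq(H\cdot C)_P\leq2,
\]
so $u<\epsilon/2$. If $Q$ lies on only one component $E_1$ of $\sigma^*C$, then $m_E=m_{E_1}$ and $a_E=a_{E_1}+1-u\geq a_{E_1}$, and we are done. If $Q$ lies on two components $E_1$ and $E_2$, then $m_E=m_{E_1}+m_{E_2}$ and
\[
a_E=a_{E_1}+a_{E_2}-u\geq\frac{\epsilon^2}{8}m_E+\epsilon-\frac{\epsilon}{2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lct}}

Put $\tau=\epsilon/3$ in case (a) and $\tau=3\epsilon/4$ in case (b). Put $\lambda=\epsilon^2/17$, so that $t=\lambda\tau$. Take any $D\geq-R$ with $D\sim_\bQ-K_S$, and set
\[
\Delta=(1-\tau)B+\tau D,\qquad Z=\Nklt(S,\Delta).
\]
Then $\Delta\geq-\lceil R\rceil$, the divisor $-(K_S+\Delta)$ is nef and big, and
\begin{equation}\label{eq:convex}
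(1-t)B+tD=(1-\lambda)B+\lambda\Delta.
\end{equation}

In case (a), $D$ is effective of degree $3$. So every coefficient of $\Delta$ is less than $1-\epsilon+3\tau=1$, and $Z$ is a finite set. In case (b), the horizontal part of $D$ is effective and has degree $2$ on a fiber. So every horizontal coefficient of $\Delta$ is at most
\[
(1-\tau)(1-\epsilon)+2\tau=1-\epsilon+\tfrac34\epsilon(1+\epsilon)<1,
\]
and $Z$ lies in finitely many fibers.

Assertion (1) is clear in case (a). In case (b), as $D$ was arbitrary, Lemma~\ref{lem:vol} applies to the ruling with $\tau$ in place of $t$. Since $R-K_S$ has degree $2$ on a fiber, it gives
\[
\Vol(S,R-K_S)\leq\frac{2\cdot3}{\tau}\cdot2=\frac{16}{\epsilon}.
\]

For (2), by \eqref{eq:convex} we only need to consider prime divisors $E$ over $S$ with $a(E,S,\Delta)\leq0$. The center of such an $E$ lies in $Z$. We claim that there is a non-constant rational function $y$, regular along $Z$, such that
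\begin{equation}\label{eq:good}
m:=\ord_E(y)>0\qquad\text{and}\qquad a(E,S,B)\geq\frac{\epsilon^2}{8}m.
\end{equation}

\medskip
\textbf{Case (a).} The center of $E$ is a point $P$. Let $C$ be a general line through $P$, let $C'$ be a line disjoint from $Z$, and let $y$ have divisor $C-C'$. As $(S,B)$ is klt, $(B\cdot C)_P=\mult_PB<2$. Lemma~\ref{lem:local} with $\Theta=H=B$ gives \eqref{eq:good}.

\medskip
\textbf{Case (b).} Let $y$ be the pullback of a coordinate on $\bP^1$ that has its zero at the image of $E$ and its pole outside the image of $Z$. Choose $0\leq A\sim_\bQ-(K_S+B)$ with $(S,B+A)$ $\epsilon$-klt. Contract vertical $(-1)$-curves until a $\bP^1$-bundle $S_0\to\bP^1$ is reached, and let $\Theta$ be the pushforward of $B+A$ to $S_0$. Because $K_S+B+A\sim_\bQ0$, the sub-pair $(S_0,\Theta)$ is $\epsilon$-klt and
\[
a(E,S,B)\geq a(E,S,B+A)=a(E,S_0,\Theta).
\]
Let $C\subset S_0$ be the fiber $y=0$. Near $C$ we have $\Theta=bC+H$, where $H$ is the horizontal part of $\Theta$. Here $H\geq0$ since $R$ is vertical, and $H\cdot C=-K_{S_0}\cdot C=2$. Either $E=C$, or the center of $E$ on $S_0$ is a point of $C$. So Lemma~\ref{lem:local} again gives \eqref{eq:good}.

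\medskip
In both cases, Lemma~\ref{lem:conn}(2) with $N=\lceil R\rceil$ shows that $a(E,S,\Delta)>-2m$. Combining this with \eqref{eq:convex}, \eqref{eq:good} and $1-\lambda>\frac{16}{17}$, we obtain
\[
a(E,S,(1-t)B+tD)>\frac{16}{17}\cdot\frac{\epsilon^2}{8}m-\frac{\epsilon^2}{17}\cdot2m=0.
\]
This proves (2). \qed

\section{Bounding the anti-canonical volume}

It remains to produce a fibration over $\bP^1$ to whose fibers Theorem~\ref{thm:lct} applies.

\subsection{Two reduction steps}

By a \emph{Mori fiber space} we mean a morphism $f\colon W\to T$ of normal projective varieties such that $W$ is $\bQ$-factorial and terminal, $f_*\OO_W=\OO_T$, $\dim T<\dim W$, $\rho(W/T)=1$, and $-K_W$ is $f$-ample. The first reduction is standard, and we include its proof.

\begin{prop}[{cf.\ \cite[Theorem~4.1]{Jiang21}}]\label{prop:mfs}
Let $X$ be a $3$-fold of $\epsilon$-Fano type, where $0<\epsilon<1$. There is a Mori fiber space $W\to T$ such that $W$ is a $3$-fold of $\epsilon$-Fano type and $\Vol(X,-K_X)\leq\Vol(W,-K_W)$.
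\end{prop}

\begin{proof}
Adding a general ample divisor to the given boundary, we find $0\leq\Theta\sim_\bQ-K_X$ with $(X,\Theta)$ $\epsilon$-klt. This also shows that $\Vol(X,-K_X)>0$.

Let $X'\to X$ be a minimal model over $X$ of a resolution of $X$. Thus $X'$ is $\bQ$-factorial and terminal, and $K_{X'}$ is nef over $X$. If $0\leq D\sim_\bQ-K_X$ has crepant pullback $D'$, then $-D'\sim_\bQ K_{X'}$ is nef over $X$, so $D'\geq0$ by the negativity lemma \cite[Lemma~3.39]{KM}. It follows that $H^0(X,-mK_X)\subset H^0(X',-mK_{X'})$ for all $m>0$, and that the crepant pullback $\Theta'$ of $\Theta$ is effective.

As $-K_{X'}$ is big, a $K_{X'}$-MMP ends with a Mori fiber space $W\to T$. Pushing forward gives $H^0(X',-mK_{X'})\subset H^0(W,-mK_W)$, and hence the inequality of volumes. The pushforward $\Theta_W\sim_\bQ-K_W$ of $\Theta'$ is effective, and $(W,\Theta_W)$ is $\epsilon$-klt. Write $-K_W\sim_\bQ A+G$ with $A$ ample and $G\geq0$, and put $B_W=(1-\eta)\Theta_W+\eta G$ for a small rational $\eta>0$. Then $(W,B_W)$ is $\epsilon$-klt and $-(K_W+B_W)\sim_\bQ\eta A$ is ample.
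\end{proof}

\begin{prop}\label{prop:pencil}
Let $f\colon W\to T$ be a Mori fiber space, where $W$ is a rationally connected $3$-fold and $\dim T>0$. Then there are a projective resolution $\mu\colon Y\to W$ and a surjective morphism $g\colon Y\to\bP^1$ with connected fibers having the following property. If $R=K_Y-\mu^*K_W$ and $F$ is a general fiber of $g$, then $(F,R|_F)$ satisfies condition \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:lct}.
\end{prop}

\begin{proof}
Since $W$ is terminal, it has finitely many singular points, and $R$ is effective and $\mu$-exceptional for any resolution $\mu$. The base $T$ is rationally connected of dimension at most $2$, so it is rational.

If $\dim T=1$, let $\mu$ be an isomorphism over the smooth locus of $W$, and put $g=f\circ\mu$. Then $R|_F=0$ and $F$ is a smooth del Pezzo surface. So $F$ is $\bP^2$ or has a ruling, as required.

Suppose that $\dim T=2$. Let $\nu\colon T'\to T$ be the blow-up of a point if $T\simeq\bP^2$, and the minimal resolution otherwise. In both cases $T'$ has a ruling $r\colon T'\to\bP^1$. Let $\ell$ be its general fiber. Choose $\mu$ so that its exceptional divisor has simple normal crossings, the induced map $\phi\colon Y\to T'$ is a morphism, and $\mu$ is an isomorphism over the preimage of a dense open subset of $T$. Put $g=r\circ\phi$ and $N=\lceil R\rceil$. The general fiber of $f$ is $\bP^1$, so $F=\phi^{-1}(\ell)\to\ell$ is a ruling for which $R|_F$ is vertical. As $\lceil R|_F\rceil\leq N|_F$, it suffices to show that $h^0(F,N|_F)\leq2$.

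The torsion-free sheaf $\cN=\phi_*\OO_Y(N)$ contains $\OO_{T'}$. The two agree away from the $\nu$-exceptional curves, because $f_*\mu_*\OO_Y(N)=\OO_T$. So the double dual of $\cN$ is $\OO_{T'}(\Gamma)$ for a $\nu$-exceptional divisor $\Gamma\geq0$, and
\begin{equation}\label{eq:rank}
h^0(F,N|_F)=\rank r_*\cN\leq\rank r_*\OO_{T'}(\Gamma)=\Gamma\cdot\ell+1.
\end{equation}

To bound $\Gamma$, write $N=K_Y+(N-R)-\mu^*K_W$. The divisor $N-R$ has simple normal crossing support and coefficients in $[0,1)$, and $-\mu^*K_W$ is nef and big over $T$. Relative Kawamata--Viehweg vanishing \cite[Theorem~1-2-3]{KMM} gives $R^1(\nu\circ\phi)_*\OO_Y(N)=0$, so $R^1\nu_*\cN=0$ by the Leray spectral sequence. Since $\OO_{T'}(\Gamma)/\cN$ has finite support, $R^1\nu_*\OO_{T'}(\Gamma)=0$ as well. Now the exact sequence
\[
0\to\OO_{T'}\to\OO_{T'}(\Gamma)\to\OO_\Gamma(\Gamma)\to0
\]
and $R^2\nu_*\OO_{T'}=0$ show that $H^1(\OO_\Gamma(\Gamma))=0$. By Riemann--Roch,
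\[
\Gamma^2-K_{T'}\cdot\Gamma=2\chi(\OO_\Gamma(\Gamma))\geq0.
\]

If $\nu$ is the minimal resolution, then $K_{T'}\cdot\Gamma\geq0$. Hence $\Gamma^2\geq0$, and $\Gamma=0$ by negative definiteness. If $T\simeq\bP^2$, then $\Gamma$ is $k$ times the exceptional curve, where $k=\Gamma\cdot\ell$, and the inequality reads $k-k^2\geq0$. In both cases $\Gamma\cdot\ell\leq1$, and \eqref{eq:rank} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

Increasing $\epsilon$ slightly, we may assume that it is rational and still less than $\frac13$. Let $W\to T$ be given by Proposition~\ref{prop:mfs}. We have to bound $\Vol(W,-K_W)$. If $T$ is a point, this volume is at most $64$ by Theorem~\ref{thm:quoted}(2). So assume that $\dim T>0$. By Theorem~\ref{thm:quoted}(1), we may take $\mu\colon Y\to W$, $g$ and $R$ as in Proposition~\ref{prop:pencil}. Let $(t,v)$ be the constants that Theorem~\ref{thm:lct} attaches to $(F,R|_F)$ for a general fiber $F$.

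Choose $B_W\geq0$ with $(W,B_W)$ $\epsilon$-klt and $-(K_W+B_W)$ ample, and let $B=\mu^*B_W-R\geq-R$ be its crepant pullback. Then $(Y,B)$ is $\epsilon$-klt and $-(K_Y+B)$ is semi-ample and big. The same is true of $(F,B|_F)$. Put $L=R-K_Y=-\mu^*K_W$. By Theorem~\ref{thm:lct}(1), $\Vol(F,L|_F)\leq v$.

Let $D\geq-R$ with $D\sim_\bQ-K_Y$. By Theorem~\ref{thm:lct}(2), the restriction of $(Y,(1-t)B+tD)$ to a general fiber is klt. Hence its non-klt locus does not dominate $\bP^1$, and Lemma~\ref{lem:vol} applies. Here $h=1$, because $\lceil R\rceil$ is effective and $\mu$-exceptional. We conclude that
\[
\Vol(W,-K_W)=\Vol(Y,L)\leq\frac{6v}{t}=
\begin{cases}
2754/\epsilon^3&\text{in case (a)},\\
2176/\epsilon^4&\text{in case (b)}.
\end{cases}
\]
As $\epsilon<\frac13$, the first value is less than $918/\epsilon^4$, and the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{Ambro}
F.~Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. IMRN (2016), no.~14, 4418--4448.

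\bibitem{BDY}
P.~Bie, P.~Du, Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem{Bir19}
C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem{Bir21}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem{Bir22}
C.~Birkar, \emph{Anticanonical volumes of Fano $4$-folds}, arXiv:2205.05288.

\bibitem{Chen}
B.~Chen, \emph{Optimal bound for singularities on Fano type fibrations of relative dimension one}, arXiv:2210.08469.

\bibitem{HJL}
J.~Han, C.~Jiang, Y.~Luo, \emph{Shokurov's conjecture on conic bundles with canonical singularities}, Forum Math. Sigma \textbf{10} (2022), e38.

\bibitem{Jiang21}
C.~Jiang, \emph{Boundedness of anti-canonical volumes of singular log Fano threefolds}, Comm. Anal. Geom. \textbf{29} (2021), 1571--1596.

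\bibitem{JZ}
C.~Jiang, Y.~Zou, \emph{An effective upper bound for anti-canonical volumes of singular Fano threefolds}, arXiv:2304.06347.

\bibitem{Jiao}
Jiao, preprint, arXiv:2610.05638, Proposition~3.1, as cited in \cite{BDY}.

\bibitem{KMM}
Y.~Kawamata, K.~Matsuda, K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 283--360.

\bibitem{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem{Lai16}
C.-J.~Lai, \emph{Bounding volumes of singular Fano threefolds}, Nagoya Math. J. \textbf{224} (2016), 37--73.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, \textbf{49}, Springer, 2004.

\bibitem{MP}
S.~Mori, Yu.~Prokhorov, \emph{On $\bQ$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.

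\bibitem{Nam}
Y.~Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem{Prok07}
Yu.~Prokhorov, \emph{The degree of $\bQ$-Fano threefolds}, Sb. Math. \textbf{198} (2007), 1683--1702.

\bibitem{Zhang}
Q.~Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
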